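# Z-bias from one identity: a short proof that instruments amplify confounding bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, VanderWeele and Robins (2017) proved that, under monotonicity conditions, adjusting for an instrumental variable increases the bias due to unmeasured confounding. We prove their main theorem, without lemmas, from one identity whose integrand has constant sign. In their additive and multiplicative treatment models, the same integrand is an explicit multiple of a square. This replaces their analysis of collider bias, removes several hypotheses, and gives the exact factor by which the bias grows.

## 1. The theorem

Let $A\in\{0,1\}$ be a treatment with $f=P(A=1)\in(0,1)$. Let $Y(0),Y(1)$ be integrable potential outcomes, and let $Y=Y(A)$. The causal diagram of Ding, VanderWeele and Robins [5], henceforth DVR, has an instrument $Z$ and an unmeasured confounder $U$ satisfying

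$$
\text{(I1)}\ \ A\perp Y(a)\mid U,\qquad \text{(I2)}\ \ Z\perp U,\qquad \text{(I3)}\ \ Y\perp Z\mid (A,U).
$$

Write

$$
\Pi=P(A=1\mid Z),\qquad \mu_a(z)=E(Y\mid A=a,Z=z),\qquad m_a(u)=E(Y\mid A=a,U=u).
$$

We make explicit the conventions under which DVR's quantities are defined: $0<\Pi<1$ almost surely, and $\mu_a(Z)$ is integrable. By (I1), $m_a(u)=E\{Y(a)\mid U=u\}$. This also defines $m_a(u)$ at any $u$ where treatment $a$ never occurs.

Let $E_1$ and $E_0$ denote expectation given $A=1$ and given $A=0$. For $w\in[0,1]$, put

$$E_w=wE_1+(1-w)E_0 .$$

The values $w=1,0,f$ give the treated, control and whole populations. The unadjusted contrast, the adjusted contrast and the true effect are

$$
N=E_1Y-E_0Y,\qquad \tau_w^{\rm adj}=E_w\{\mu_1(Z)-\mu_0(Z)\},\qquad \tau_w=E_w\{Y(1)-Y(0)\}.
$$

**Theorem A** (DVR, Theorem 1). *Let $Z$ and $U$ be real-valued, and assume (I1). Suppose that*

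*(a) $P(A=1\mid Z=z)$, $P(A=1\mid U=u)$, $m_0(u)$ and $m_1(u)$ are non-decreasing;*

*(b) $\mu_0(z)$ and $\mu_1(z)$ are non-increasing.*

*Then*

$$
\tau_w^{\rm adj}\ \ge\ N\ \ge\ \tau_w\qquad\text{for all } w\in[0,1]. \tag{1}
$$

DVR's six inequalities are the cases $w=1,0,f$. Their Theorems 2–7 and Corollaries 1–4 reach the same conclusion under other hypotheses, and we prove those too. We use the numbering of their arXiv version.

## 2. Previous work and what is new

Bias amplification was established for linear models by Bhattacharya and Vogt [2] and Wooldridge [12]. The former also studied stratification on a strong instrument. Pearl [9] gave a short derivation of the linear amplification factor $1/\{1-\operatorname{corr}(A,Z)^2\}$ and showed that amplification can fail in nonlinear models.

For the nonparametric result (1), the only proof I know is DVR's. Ding's later textbook [4, §16.3.2] derives the linear case and refers to DVR for the general one. DVR's proof has two layers.

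- **Theorem 1 uses five lemmas.** The right inequality in (1) comes from three results quoted from VanderWeele [10] and Chiba [3] (Lemmas S2–S4). The left one comes from a covariance formula (Lemma S9) and an inequality quoted from Esary, Proschan and Walkup [6] (Lemma S1).
- **Theorems 2, 3, 5 and 6 use four more.** These theorems treat additive and multiplicative treatment models. Lemmas S5–S8 pass from $2\times2$ interaction inequalities to stochastic monotonicity of $U$ given $(A,Z)$. The proofs also integrate by parts, under a condition on essential suprema, and differentiate under the integral sign.

This paper simplifies both layers.

1. **One identity proves all of Theorem A** (Section 3). The true effect is itself an adjusted contrast, adjusted for $U$. So the two halves of (1) are one statement applied to two variables, and the three populations are three values of one parameter. No outside result is used.
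2. **A direct computation replaces the second layer** (Section 4). In both models, $\mu_a(Z)$ is an explicit function of $\Pi$. The law of $U$ given $(A,Z)$ is never needed, and neither are derivatives or support conditions.
3. **The computation proves more.** It gives the exact amplification factor for the treated and for the controls, with arbitrary $Z$ and $U$ and no monotonicity. DVR note that their theory makes no statement about the magnitude of the bias.

The ingredients are elementary and have precedents. For $V=Z$, identity (2) below is equivalent to DVR's Lemma S9. Centring at a crossing point is a classical way to prove Chebyshev's association inequality. Both steps are carried out in full here.

## 3. Proof of Theorem A

Let $V$ be either $U$ or $Z$, and put

$$
e(v)=P(A=1\mid V=v),\qquad h_a(v)=E(Y\mid A=a,V=v),\qquad h=wh_0+(1-w)h_1 .
$$

Let $T=E_w\{h_1(V)-h_0(V)\}$. Then $T=\tau_w^{\rm adj}$ if $V=Z$. By (I1), $T=\tau_w$ if $V=U$.

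Since $N=E_1h_1(V)-E_0h_0(V)$, subtraction gives $N-T=E_1h(V)-E_0h(V)$. Hence, for every constant $t$,

$$
f(1-f)(N-T)=E\big[(A-f)\{h(V)-t\}\big]=E\big[\{e(V)-f\}\{h(V)-t\}\big]. \tag{2}
$$

The first equality follows by conditioning the middle term on $A$, and the second by conditioning it on $V$.

If $e(V)=f$ almost surely, then $N=T$. Otherwise the sets $\{e<f\}$ and $\{e>f\}$ are both nonempty, because $e(V)$ has mean $f$. By (a), the first set lies to the left of the second. Since $h$ is monotone, we can choose $t$ between its values on the first set and its values on the second.

For $V=U$, the function $h$ is non-decreasing, so the last integrand in (2) is nonnegative and $N\ge\tau_w$. For $V=Z$, it is non-increasing, so the integrand is nonpositive and $N\le\tau_w^{\rm adj}$. ∎

**Remarks.** The two propensities in (a) need not be monotone. The proof uses only that each crosses the level $f$ once, from below.

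Identity (2) holds for a covariate $V$ in any space, provided $h(V)$ is integrable, and its right side equals $\operatorname{cov}\{e(V),h(V)\}$. The choice of $t$ above shows that this covariance is nonnegative for any two non-decreasing functions of a real variable, one bounded and the other integrable. We call this the *crossing argument*.

## 4. Additive and multiplicative treatment models

Put $p(z,u)=P(A=1\mid Z=z,U=u)$ and $c_a=\operatorname{cov}\{A,m_a(U)\}$. Identity (2) with $V=U$ reads

$$
f(1-f)(N-\tau_w)=wc_0+(1-w)c_1. \tag{3}
$$

**Theorem B.** *Assume (I1)–(I3), with $Z$ and $U$ taking values in arbitrary spaces. Suppose that $p$ has one of the two forms in the table. Then*

$$
\tau_w^{\rm adj}-N=K_w\,(N-\tau_w)\qquad (w=0,1), \tag{4}
$$

*with the following nonnegative constants.*

| $p(z,u)$ | $K_1$ (treated) | $K_0$ (controls) |
|---|---|---|
| $\beta(z)+\gamma(u)$ | $E\dfrac{(\Pi-f)^2}{(1-f)(1-\Pi)}$ | $E\dfrac{(\Pi-f)^2}{f\,\Pi}$ |
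| $\beta(z)\gamma(u)$ | $E\dfrac{(\Pi-f)^2}{f(1-f)(1-\Pi)}$ | $0$ |

*Here $\infty\cdot0$ is read as $0$. Consequently, (1) holds if and only if $c_0\ge0$ and $c_1\ge0$.*

**Proof.** Let $F$ be the law of $U$, let $\bar m_a=E\,m_a(U)$, and put

$$
C_a=E\big[A\{m_a(U)-\bar m_a\}\mid Z\big]=\int p(Z,u)\{m_a(u)-\bar m_a\}\,F(du).
$$

The second equality uses (I2). By (I3), $\mu_a(Z)=E\{m_a(U)\mid A=a,Z\}$. By (I2), $E\{m_a(U)-\bar m_a\mid Z\}=0$. Therefore

$$
\mu_1(Z)=\bar m_1+\frac{C_1}{\Pi},\qquad \mu_0(Z)=\bar m_0-\frac{C_0}{1-\Pi}. \tag{5}
$$

Note that $EC_a=c_a$. In the additive model the term containing $\beta(Z)$ integrates to zero, so $C_a$ is constant and equals $c_a$. In the multiplicative model both $C_a$ and $\Pi$ are constant multiples of $\beta(Z)$, so $C_a=c_a\Pi/f$.

Thus (5) expresses $\mu_a(Z)$ as a function of $\Pi$. Let $t_a$ be the value of that function at $\Pi=f$. Then

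$$
\begin{aligned}
&\text{additive:} & \mu_0(Z)-t_0&=-\frac{c_0(\Pi-f)}{(1-f)(1-\Pi)}, &\quad \mu_1(Z)-t_1&=-\frac{c_1(\Pi-f)}{f\,\Pi};\\[4pt]
&\text{multiplicative:} & \mu_0(Z)-t_0&=-\frac{c_0(\Pi-f)}{f(1-f)(1-\Pi)}, &\quad \mu_1(Z)-t_1&=0.
\end{aligned}
$$

For $w\in\{0,1\}$, apply (2) with $V=Z$, $h=\mu_{1-w}$ and $t=t_{1-w}$. This gives

$$f(1-f)(\tau_w^{\rm adj}-N)=K_w\,c_{1-w},$$

which together with (3) proves (4).

If $c_0,c_1\ge0$, then (3) and (4) give (1) for $w=0,1$. They therefore give it for all $w$, since every term is affine in $w$. The converse follows from (3). ∎

So, for the treated and for the controls, adjustment multiplies the bias by exactly $1+K_w$, whatever its sign. This factor depends only on the observable law of $(A,Z)$.

**DVR's Theorems 2 and 3 and Corollaries 1 and 2.** These results assume one of the two models, with $U$ real and with $p(z,u)$, $m_0(u)$ and $m_1(u)$ non-decreasing in $u$. Here, as in DVR's Lemma S8, the factors of a multiplicative model are understood to be nonnegative. The corollaries are the $2\times2$ cases, where absence of interaction means that $p$ is a sum or a product.

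By (I2), $P(A=1\mid U=u)=E\,p(Z,u)$, which is non-decreasing. The crossing argument gives $c_0,c_1\ge0$, and Theorem B gives (1). DVR's condition on essential suprema and their assumption that $\beta$ is monotone are not needed. ∎

**Example.** Let $Z$ and $U$ be independent Bernoulli$(1/2)$ variables, let $p(z,u)=0.1+0.4z+0.2u$, and let $Y(0)=Y(1)=U$. Direct calculation gives

$$\tau_w=0,\qquad N=\tfrac5{24},\qquad \tau_1^{\rm adj}=\tfrac{15}{64},\qquad \tau_0^{\rm adj}=\tfrac5{18}.$$

This agrees with the values $K_1=1/8$ and $K_0=1/3$ from the table.

**Related formulas.** Equation (5) is a conditional form of the covariance formula for survey nonresponse bias [1]. Wang and Tchetgen Tchetgen [11] and Liu et al. [8] use the additive and multiplicative models, respectively, to identify causal effects by Wald-type ratios. The entry $K_0=0$ reflects DVR's observation that $Z\perp U\mid A=1$ in the multiplicative model. I am not aware of an earlier statement of the other three entries.

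## 5. DVR's remaining results

In Theorems 4–6 and Corollaries 3 and 4, DVR adjust for $\Pi$ and take $U=\{Y(1),Y(0)\}$. For these results we therefore replace $Z$ by $\Pi$, noting that $P(A=1\mid\Pi)=\Pi$. Conditions (I1) and (I3) then hold automatically, and $m_a(U)=Y(a)$.

**Theorem 4.** Write $\nu_a(\pi)=E(Y\mid A=a,\Pi=\pi)$. The hypotheses are that, for $a=0,1$,

$$
P\{A=1\mid Y(a)=y\}\ \text{ is non-decreasing in } y, \tag{6}
$$

and that $\operatorname{cov}\{\Pi,\nu_a(\Pi)\}\le0$.

By (6), the crossing argument for the variable $Y(a)$ gives $c_a\ge0$. Hence $N\ge\tau_w$ by (3). With $V=\Pi$, the right side of (2) is

$$w\operatorname{cov}\{\Pi,\nu_0(\Pi)\}+(1-w)\operatorname{cov}\{\Pi,\nu_1(\Pi)\}\le0,$$

so $\tau_w^{\rm adj}\ge N$. ∎

**Theorems 5 and 6 and Corollaries 3 and 4.** The hypotheses of each of these results imply the following:

- $\Pi\perp U$, and the treatment model is additive or multiplicative in $\Pi$ and $U$.
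- The function $q(y_1,y_0)=P\{A=1\mid U=(y_1,y_0)\}$ is non-decreasing in each argument. It is obtained by replacing $\Pi$ with $f$ in DVR's model.
- Each potential outcome is stochastically non-decreasing in the other. For binary outcomes, this is the condition that their odds ratio is at least 1.

Let $Q(x\mid y)$ be the $x$-quantile of $Y(0)$ given $Y(1)=y$. By the third condition it is non-decreasing in $y$. Hence so is

$$
P\{A=1\mid Y(1)=y\}=\int_0^1 q\{y,Q(x\mid y)\}\,dx .
$$

The same holds with the two outcomes exchanged. This proves (6), so $c_0,c_1\ge0$, and Theorem B gives (1). Again the condition on essential suprema is not needed. ∎

**Theorem 7.** Here $Z$ may affect $Y$ directly. The variables $Z$ and $U$ are real and independent, and $A\perp Y(a)\mid(Z,U)$. Condition (b) holds, and both $p(z,u)$ and $E(Y\mid A=a,Z=z,U=u)$ are non-decreasing in $z$ and $u$.

The propensity $P(A=1\mid Z=z)=E\,p(z,U)$ is non-decreasing, so $\tau_w^{\rm adj}\ge N$ exactly as in Section 3. With $V=(Z,U)$, identity (2) gives

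$$
f(1-f)(N-\tau_w)=\operatorname{cov}(p,h)=E\{\operatorname{cov}(p,h\mid Z)\}+\operatorname{cov}\{E(p\mid Z),E(h\mid Z)\},
$$

where $p$ and $h$ are evaluated at $(Z,U)$. By independence, each covariance on the right is between two non-decreasing functions of one real variable. Both are nonnegative by the crossing argument. ∎

**Vectors.** DVR also remark that their Theorems 1–3 extend to vectors that are multivariate totally positive of order two. Such vectors are associated [7], meaning that coordinatewise non-decreasing functions of them have nonnegative covariance. Since the right side of (2) is a covariance, the proofs above apply to all associated vectors, with this property in place of the crossing argument. This remark is the only place where we use an outside result.
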